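\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amscd}
\usepackage{upref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{VT}{Vanishing Theorem}
\newtheorem*{HST}{Harer's Stability Theorem}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Tc}{T_{\mathrm{closed}}}
\newcommand{\To}{T_{\mathrm{open}}}

\begin{document}

\title[Triviality of stable string operations]
{A Short Proof that Stable String Operations are Trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tamanoi's theorem that stable string operations
vanish in closed and open-closed string topology of manifolds, and in string
topology of classifying spaces. A stabilized family of surfaces is constant
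on a one-holed torus in its interior. Once this torus is cut out, the
operation visibly factors through a zero group, and no string operation has
to be computed. For classifying spaces, the same method gives a larger
vanishing range without any use of homological stability.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a smooth closed oriented manifold of dimension $d\ge1$, with free
loop space $LM$. The loop product of Chas and Sullivan \cite{CS} was extended
by Cohen and Godin \cite{CG} and by Godin \cite{Go} to a homological conformal
field theory (HCFT). Write $\Gamma_{g,p+q}$ for the mapping class group,
relative to the boundary, of a connected oriented surface of genus $g$ with
$p\ge0$ incoming and $q\ge1$ outgoing circles. The theory provides operations
\begin{equation}\label{closed operation}
\mu: H_*(B\Gamma_{g,p+q})\otimes H_*(LM)^{\otimes p}
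\longrightarrow H_*(LM)^{\otimes q}.
\end{equation}
Coefficients here are integral. As usual, we write tensor products of homology
groups in place of the homology of product spaces.

A second HCFT is due to Chataur and Menichi \cite{CM}. Let $\F$ be a field,
and let $X$ be a simply connected space such that $H_*(\Omega X;\F)$ is finite
dimensional, with top degree $d\ge1$. The classifying space of a nontrivial
compact connected Lie group is an example. For $p,q\ge1$ there are operations
\begin{equation}\label{cohomology operation}
\mu: H_*(B\Gamma_{g,p+q};\F)\otimes H^*(LX;\F)^{\otimes q}
\longrightarrow H^*(LX;\F)^{\otimes p}.
\end{equation}

Let $\Tc$ be a torus with one incoming and one outgoing boundary circle.
Sewing it to any boundary circle, and extending diffeomorphisms by the
identity, defines a \emph{stabilizing map}
$\varphi:\Gamma_{g-1,p+q}\to\Gamma_{g,p+q}$. The group
$H_k(B\Gamma_{g,p+q})$ is \emph{in stable range} if the stabilizing map into
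it is onto and all later ones are isomorphisms. The following theorem is due
to Tamanoi \cite{T1}, who has the bound $g\ge2k+1$ in (iii).

\begin{VT}[\textbf{Closed String Topology Case}]
\textup{(I)} The operation \eqref{closed operation} of a class
$x\in H_k(B\Gamma_{g,p+q})$ is zero in each of the following cases.

\textup{(i)} The class $x$ is in the image of a stabilizing map.

\textup{(ii)} The group containing $x$ is in stable range.

\textup{(iii)} We have $3k\le 2g-2$, which holds in particular if $g\ge2k+1$.

\noindent\textup{(II)} The same is true of the operation
\eqref{cohomology operation} of a class $x\in H_k(B\Gamma_{g,p+q};\F)$.
\end{VT}

The assumption $d\ge1$ is implicit in \cite{T1}. It is necessary, since for a
point the generators of $H_0(B\Gamma_{g,p+q})$ act by isomorphisms.

Godin's theory also has open strings, with $M$ as the only $D$-brane. Let $S$
be a connected open-closed cobordism of genus $g$ with $p$ closed and $r$ open
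incoming strings, and $q$ closed and $s$ open outgoing strings, where
$q+s\ge1$. Suppose that $S$ has $m$ \emph{windows}, that is, boundary circles
containing no string. The mapping class group $\Gamma(S)$ permutes the
windows, and $\sigma_m$ denotes the resulting sign representation on
$\mathbb Z$. The operations take the form
\begin{equation}\label{open-closed operation}
\mu: H_*(B\Gamma(S);\sigma_m^{d})\otimes H_*(LM)^{\otimes p}\otimes
H_*(M)^{\otimes r}\longrightarrow H_*(LM)^{\otimes q}\otimes H_*(M)^{\otimes s}.
\end{equation}
Stabilizing maps are now of two kinds. We may sew $\Tc$ to a closed string, or
we may sew to an open string the torus $\To$, whose single boundary circle
carries one incoming and one outgoing open string. The stable range is defined
as before. The next theorem is also from \cite{T1}, again with the bound
$g\ge2k+1$.

\begin{VT}[\textbf{Open-Closed String Topology Case}]
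The operation \eqref{open-closed operation} of a class
$x\in H_k(B\Gamma(S);\sigma_m^d)$ is zero in each of the cases \textup{(i)},
\textup{(ii)} and \textup{(iii)} above.
\end{VT}

Our proof starts from one picture. Both $\Tc$ and $\To$ contain in their
interior a \emph{handle}, by which we mean a torus $K$ with one boundary
circle. We cut out $K$, which touches none of the strings. Since $\chi(K)=-1$,
this has the following effects.
\begin{itemize}
\item For $M$, the handle becomes an extra input to the operation. This input
lies in $H_{-d}(LM)=0$.
\item For $X$, the operation is an integral along a fiber $(\Omega X)^N$. The
outgoing loops do not depend on the handle, so they factor through a fibration
with the smaller fiber $(\Omega X)^{N-1}$. The integral is therefore zero.
\end{itemize}
This proves (i) in all three settings, and (ii) is a special case of (i).
Homological stability is needed only for the numerical bound (iii), and we
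quote it in the following form.

\begin{HST}[\cite{H}, \cite{I}, \cite{Bo}, \cite{RW}]
Let $g,n\ge1$, and let $\Gamma_{g-1,n}\to\Gamma_{g,n}$ be given by sewing
$\Tc$ to a boundary circle or $\To$ to a boundary interval. Then
\[
H_j(B\Gamma_{g,n},B\Gamma_{g-1,n};\mathbb Z)=0\qquad\text{for } 3j\le 2g-2.
\]
\end{HST}

This is \cite[Theorem 1.1]{W} applied to the composite
$\alpha_{g-1}\beta_{g-1}$ of the two maps considered there.

We now compare with earlier work. In \cite{T1}, the gluing axiom reduces the
theorems to three separate vanishing results. For $M$, the operation of $\Tc$
is obtained from the computation of the loop coproduct in \cite{T2}, and that
of $\To$ from a further transfer calculation in \cite{T3}. For $X$, the
product and coproduct are modeled on mapping spaces of graphs and composed,
the result is rewritten by means of an explicit homotopy equivalence, and a
dimension count over $X$ concludes the argument \cite[Theorem 4.4]{T1}.

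Hepworth and Lahtinen \cite{HL} later observed that the operation of $\Tc$ is
zero in a theory of positive degree which admits the disc $\emptyset\to S^1$.
For closed strings in $M$, our degree count is in essence their observation.
Cutting along $\partial K$ makes the same count cover open strings. The theory
for $X$ does not admit this disc. A unit for the product on $H^*(LX;\F)$ would
serve instead \cite[Proposition 4.5]{T1}, but the constructions of such units
in \cite{HL} and \cite{GL} are substantial and carry extra hypotheses. Our
argument for $X$ owes to \cite{T1} the idea of counting dimensions. The new
point is to make the count over the source of the transfer, after restricting
to the complement of the handle. This removes the gluing axiom, the product
and coproduct, their graph models and the composition of transfers from the
proof. No result of \cite{T1}, \cite{T2} or \cite{T3} is assumed.

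The paper is organized as follows. Section 2 fixes notation and introduces
classes supported off a handle. Sections 3 and 4 contain the two vanishing
arguments. Section 5 deduces the open-closed case and its numerical bound.
Section 6 is not needed for the Vanishing Theorems. It shows that the method
of Section 4 kills all the operations \eqref{cohomology operation} with
$k\le 2g+p-3$, without using Harer's theorem.

\section{Homological conformal field theory}

For an open-closed cobordism $S$, let $D(S)$ be the group of orientation
preserving diffeomorphisms which are the identity near every boundary circle
containing a string. Then $\Gamma(S)=\pi_0D(S)$ and $BD(S)\simeq B\Gamma(S)$
\cite{ES}. Let $\partial_{\inn}S$ be the union of the incoming strings, and put
\[
L_S=\bigl(\det H_1(S,\partial_{\inn}S)\otimes
\det H_0(S,\partial_{\inn}S)^{-1}\bigr)^{\otimes d}.
\]
Suppose that each component of $S$ has an outgoing string. Godin's theorem
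\cite[\S1.1]{Go} assigns to $x\in H_k(BD(S);L_S)$ an operation $\mu_S(x)$ of
degree $k+d\,\chi(S,\partial_{\inn}S)$. The assignment is invariant under
diffeomorphisms. It takes sewing to composition, disjoint union to tensor
product, and cylinders and strips to identity maps. Under sewing and disjoint
union, the systems $L_S$ are tensored together.

The next lemma only matches these coefficients with those of the introduction.
It is \cite[Proposition 5.1]{T1}, and we recall the reason.

\begin{lemma}\label{sign}
If $S$ is connected and has $m$ windows, then $L_S\cong\sigma_m^d$.
\end{lemma}

\begin{proof}
Diffeomorphisms act trivially on $H_*(\partial_{\inn}S)$ and on $H_0(S)$, so
$L_S\cong(\det H_1(S))^{\otimes d}$. Let $\hat S$ be the closed surface
obtained by capping $S$. In the exact sequence
\[
0\to H_2(\hat S)\to H_1(\partial S)\to H_1(S)\to H_1(\hat S)\to0,
\]
the action is trivial on $H_2(\hat S)$, symplectic on $H_1(\hat S)$, and by
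permutation of the windows on $H_1(\partial S)$. Hence
$\det H_1(S)\cong\sigma_m$.
\end{proof}

Now let $K$ be a handle in the interior of a connected cobordism $S$. Let $S'$
be the closure of $S\setminus K$, with $\partial K$ as an additional incoming
closed string. Extension by the identity is a homomorphism
$\iota:D(S')\to D(S)$. We say that a homology class of $BD(S)$ is
\emph{supported off a handle} if it is in the image of $\iota_*$ for some $K$.
Coefficients on $BD(S')$ are understood to be pulled back from $BD(S)$.

\begin{lemma}\label{handle}
Every class in the image of a stabilizing map is supported off a handle.
\end{lemma}

\begin{proof}
Choose $K$ in the interior of the torus $\Tc$ or $\To$ that is sewn on.
Stabilized diffeomorphisms are the identity on this torus, so $\varphi$
factors through $\iota$.
\end{proof}

\section{Vanishing theorem for closed string topology (I)}

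Open strings cause no extra work, so we allow them here.

\begin{proposition}\label{manifold}
Let $S$ be a connected open-closed cobordism with an outgoing string. If
$x\in H_*(BD(S);L_S)$ is supported off a handle, then $\mu_S(x)=0$.
\end{proposition}

\begin{proof}
Regard the handle $K$ as a cobordism $\emptyset\to S^1$. Then $S$ is the
result of sewing $(\partial_{\inn}S\times[0,1])\sqcup K$ to $S'$. A generator
of $L_K$ identifies $\iota^*L_S$ with $L_{S'}$, and it defines a class
$t\in H_0(BD(K);L_K)$. Write $x=\iota_*y$. By the sewing and disjoint union
axioms, for every input $a$ we have
\[
\mu_S(x)(a)=\pm\,\mu_{S'}(y)\bigl(a\otimes\mu_K(t)\bigr).
\]
But $\mu_K(t)$ lies in $H_{d\chi(K)}(LM)=H_{-d}(LM)=0$.
\end{proof}

\begin{proof}[Proof of Vanishing Theorem \textup{(I)}]
For a closed cobordism, $L_S$ is trivial by Lemma \ref{sign}. Case (i) follows
from Lemma \ref{handle} and Proposition \ref{manifold}. In cases (ii) and
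(iii) a stabilizing map into $H_k(B\Gamma_{g,p+q})$ is onto, by definition and
by Harer's theorem respectively, so (i) applies.
\end{proof}

\section{Vanishing theorem for closed string topology (II)}

In this section homology has coefficients in $\F$. Let $S$ be a connected
closed cobordism with $p,q\ge1$, and put $N=-\chi(S)=2g+p+q-2$. We first
recall the definition of the operations from \cite{CM}.

Let $W$ be a space containing the $p$ circles $\partial_{\inn}S$, such that
$W/\partial_{\inn}S$ is homotopy equivalent to a connected finite graph. In
our applications $W$ is a surface or a graph, and the restriction map
$\Map(W,X)\to(LX)^p$ is a fibration. Its base is connected, and its fiber over
the constant loops at the base point is
\begin{equation}\label{fiber}
\Map_*(W/\partial_{\inn}S,X)\simeq(\Omega X)^{-\chi(W)}.
\end{equation}
The homology of this fiber vanishes above degree $-d\chi(W)$.

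A map $B\to BD(S)$ classifies a principal $D(S)$-bundle over $B$. Let $E$ be
the associated bundle with fiber $\Map(S,X)$, and put $Z=B\times(LX)^p$.
Restriction to the boundary gives maps
\[
Z\xleftarrow{\ \inn\ }E\xrightarrow{\ \out\ }(LX)^q.
\]
The map $\inn$ is an oriented fibration with fiber $(\Omega X)^N$. Integration
along its fiber is defined by the top row of the Serre spectral sequence:
\begin{equation}\label{transfer}
\inn_!:H_n(Z)\cong E^2_{n,Nd}\twoheadrightarrow E^\infty_{n,Nd}
=F_nH_{n+Nd}(E)\subset H_{n+Nd}(E).
\end{equation}
Here $F_\bullet$ is the Serre filtration. The map $\inn_!$ commutes with
pull-back, so the operation of a class $x\in H_*(BD(S))$ may be computed over
any $B$ from which $x$ comes. If $x$ is the image of $y\in H_*(B)$, the
operation is
\begin{equation}\label{definition}
H_*((LX)^p)\longrightarrow H_*((LX)^q),\qquad
w\longmapsto\out_*\inn_!(y\times w).
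\end{equation}
The operation \eqref{cohomology operation} is the transpose of
\eqref{definition}.

\begin{proposition}\label{classifying}
If $x\in H_*(BD(S))$ is supported off a handle, then the map
\eqref{definition} is zero.
\end{proposition}

\begin{proof}
Take $B=BD(S')$, and let $E'\to B$ be the bundle with fiber $\Map(S',X)$.
Restriction from $S$ to $S'$ is a map $\rho:E\to E'$. Since $S'$ contains all
of $\partial S$, both $\inn$ and $\out$ factor through $\rho$:
\[
\begin{CD}
E @>{\rho}>> E' @>>> (LX)^q\\
@V{\inn}VV @VVV @.\\
Z @= Z. @.
\end{CD}
\]
We have $-\chi(S')=N-1$, so by \eqref{fiber} the fiber of $E'\to Z$ is
$(\Omega X)^{N-1}$. It has no homology in degrees $\ge Nd$. The filtration
quotients of $F_nH_{n+Nd}(E')$ are the terms $E^\infty_{i,\,n+Nd-i}$ with
$i\le n$, and hence $F_nH_{n+Nd}(E')=0$. The map $\rho$ lies over $Z$, so it
preserves the Serre filtration. By \eqref{transfer} we get $\rho_*\inn_!=0$,
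and therefore $\out_*\inn_!=0$.
\end{proof}

\begin{proof}[Proof of Vanishing Theorem \textup{(II)}]
Case (i) follows from Lemma \ref{handle} and Proposition \ref{classifying}.
Cases (ii) and (iii) reduce to (i) as before, since Harer's theorem holds over
$\F$ by the universal coefficient theorem.
\end{proof}

\section{Vanishing theorem for open-closed string topology}

Only the numerical bound remains to be addressed. We use the fibration over
the classifying space of the diffeomorphism group of the windows, as in
\cite{BT} and \cite[\S5]{T1}.

\begin{lemma}\label{onto}
Let $S$ have genus $g$ and be obtained from $S_0$ by sewing on $\Tc$ or $\To$.
If $3k\le2g-2$, then
$\varphi_*:H_k(BD(S_0);\sigma_m^d)\to H_k(BD(S);\sigma_m^d)$ is onto.
\end{lemma}

\begin{proof}
Let $G$ be the group of orientation preserving diffeomorphisms of the union of
the $m$ windows, and let $n$ be the total number of boundary circles of $S$.
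By isotopy extension, the restriction maps from $D(S_0)$ and $D(S)$ to $G$ are
surjective fibrations. Their kernels fix the whole boundary. Thus
$BD(S_0)\to BD(S)$ is a map of fibrations over $BG$, given on fibers by
$B\Gamma_{g-1,n}\to B\Gamma_{g,n}$, and $\sigma_m^d$ is pulled back from $BG$.
In the relative Serre spectral sequence
\[
H_i\bigl(BG;H_j(B\Gamma_{g,n},B\Gamma_{g-1,n})\otimes\sigma_m^d\bigr)
\Longrightarrow H_{i+j}(BD(S),BD(S_0);\sigma_m^d),
\]
the rows $j\le k$ vanish by Harer's theorem. So the abutment vanishes in
degree $k$.
\end{proof}

\begin{proof}[Proof of the open-closed Vanishing Theorem]
Case (i) follows from Lemmas \ref{sign} and \ref{handle} and Proposition
\ref{manifold}. Case (ii) is a special case of (i). In case (iii) we have
$g\ge1$, so $S$ is obtained from some $S_0$ by sewing a torus to an outgoing
string. Lemma \ref{onto} then reduces (iii) to (i).
\end{proof}

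\section{Unstable closed string operations}

In the proof of Proposition \ref{classifying}, it is not essential that $S'$
be a subsurface. A graph which contains $\partial S$ and maps to $S$ will do,
and the graph may vary over the family. This gives a range about three times
as large as (iii), which appears to be new. The interpolation between local
choices used below is a variant of the fiberwise join construction of
\v Svarc \cite{Sv}.

\begin{theorem}
If $k\le2g+p-3$, then the operation \eqref{cohomology operation} of every
class $x\in H_k(B\Gamma_{g,p+q};\F)$ is zero.
\end{theorem}

\begin{proof}
We keep the notation of Section 4. The hypothesis says that $q+k<N$. Let
$w\in H_n((LX)^p)$. Choose connected finite simplicial complexes $B$ and $Y$,
of dimensions at most $k$ and $n$, with maps to $BD(S)$ and $(LX)^p$ from which
$x$ and $w$ come. Let $E$ now denote the pull-back of the fibration $\inn$ to
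$B\times Y$. The value of \eqref{definition} on $w$ is in the image of
$H_{k+n+Nd}(E)$. So it suffices to factor $\out:E\to(LX)^q$ through a space
$E'$ with no homology in this degree.

Give $B^q$ the product cell structure. For a cell
$\tau=\tau_1\times\dots\times\tau_q$, form a graph $W_\tau$ by attaching to
$\partial S$ one edge for each $j$ and each vertex $v$ of $\tau_j$. This edge
joins the base point of the first incoming circle to that of the $j$-th
outgoing circle. Then $-\chi(W_\tau)=q+\dim\tau$. By \eqref{fiber}, the space
\[
A_\tau=Y\times_{(LX)^p}\Map(W_\tau,X)
\]
has no homology above degree $n+(q+\dim\tau)d$. A face $\tau'$ of $\tau$ gives
an inclusion $W_{\tau'}\subset W_\tau$, and hence a restriction map
$A_\tau\to A_{\tau'}$. Build $E'$ inductively by attaching $\tau\times A_\tau$
along $\partial\tau\times A_\tau$ with these maps, for all cells $\tau$ of
dimension at most $k$. Then $E'$ has no homology above degree $k+n+(q+k)d$,
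which is less than $k+n+Nd$. Restriction to the outgoing circles defines a map
$E'\to(LX)^q$.

It remains to construct $E\to E'$. Over $B$ we have a bundle of surfaces $S_b$
with trivialized boundary. A point of $E$ is a triple $(b,u,f)$, where
$(b,u)\in B\times Y$ and $f:S_b\to X$ has the incoming loops prescribed by
$u$. The bundle is trivial over the closed star of each vertex $v$. For $b$ in
this star we can therefore choose paths $\gamma_{v,j}(b)$ in $S_b$,
continuously in $b$, from the first incoming base point to the $j$-th outgoing
one. They need not be embedded. Choose also a cellular map $\delta:B\to B^q$
with $\delta(\Delta)\subset\Delta^q$ for every simplex $\Delta$. It exists by
induction on simplices, because the $i$-skeleton of $\Delta^q$ is
$(i-1)$-connected.

Given $(b,u,f)$, take a simplex $\Delta$ containing $b$ and a cell
$\tau\subset\Delta^q$ of dimension at most $k$ containing $\delta(b)$. The
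paths $\gamma_{v,j}(b)$, for $v$ a vertex of $\tau_j$, are all defined. They
extend the inclusion of $\partial S$ to a map $\gamma:W_\tau\to S_b$. Send
$(b,u,f)$ to $(\delta(b),u,f\circ\gamma)\in\tau\times A_\tau$. The resulting
point of $E'$ agrees with the one obtained from the smallest $\Delta$ and
$\tau$, so it is independent of these choices. The map $E\to E'$ so defined is
continuous on each member of a finite closed cover, hence continuous. It
preserves the outgoing loops, as required.
\end{proof}

\end{document}
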